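\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
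\newcommand{\mm}{\mathfrak{m}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}

\title[A characterization of affine spherical varieties]
{Replicas and a characterization of arbitrary affine spherical varieties in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be an affine spherical variety, other than a torus, over an algebraically closed field of characteristic zero. We prove that an irreducible affine variety $Y$ with the same abstract automorphism group as $X$ has normalization isomorphic to $X$. If $X$ is smooth, then $Y$ itself is isomorphic to $X$.

Regeta and van Santen obtained such a characterization over uncountable fields, for toric $X$ and normal $Y$, and up to a field automorphism for smooth $X$ and $Y$. We allow singularities on both sides and countable fields such as $\overline{\QQ}$, and the isomorphism we find is defined over the base field.
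\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, of any cardinality, and algebraic groups are linear. Let $G$ be a connected reductive group with Borel subgroup $B$ and maximal torus $T \subseteq B$. A normal irreducible affine variety $X$ with a faithful $G$-action is \emph{$G$-spherical} if it contains a dense $B$-orbit. For $G = T$ these are the affine toric varieties. We are concerned with the following problem.

\begin{question*}
Let $X$ be an affine spherical variety that is not a torus, and let $Y$ be an affine variety with $\Aut(Y) \simeq \Aut(X)$. Does it follow that $Y \simeq X$?
\end{question*}

The closest earlier results give a positive answer in the following cases.
\begin{enumerate}[label=\roman*), leftmargin=*]
\item The isomorphism respects the ind-group structures, and either $X = \AA^n$ and $Y$ is connected \cite{Kra17}, or $X$ is toric and $Y$ is normal and irreducible \cite{LRU23}, or $X$ and $Y$ are smooth and irreducible \cite{RvS21}.
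\item The field is uncountable, $X = \AA^n$ and $Y$ is connected \cite{CRX23}.
\item \label{item.source} The field is uncountable, $Y$ is normal and irreducible, and either $X$ is toric or both varieties are smooth. In the second case the conclusion is stated up to an automorphism of $\kk$. This is due to Regeta and van Santen \cite{RvS}.
\item The field is uncountable, $X$ is the product of $\AA^1$ with a toric variety, and $Y$ is irreducible \cite{DLR23}.
\end{enumerate}
Case~\ref{item.source} comes from the main theorem of \cite{RvS}: over an uncountable field, a normal irreducible $Y$ is spherical and has the same weight monoid as $X$. For singular varieties this does not settle the question. For instance, the $\mathrm{SO}_3$-varieties $x^2+y^2+z^2 = 0$ and $x^2+y^2+z^2=1$ have the same weight monoid. Uncountability is used throughout that proof, to ensure that certain closed subgroups of $\Aut(Y)$ are not discrete.

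We remove both restrictions. Fix a split $\QQ$-structure on $(G,B,T)$. Then each field automorphism $\tau$ of $\kk$ induces an automorphism $\tau_G$ of the abstract group $G$.

\begin{maintheorem}[see Theorem~\ref{thm.general}]\label{mainthm}
Let $X$ be an affine $G$-spherical variety that is not isomorphic to a torus, let $Y$ be an irreducible affine variety, and let $\theta \colon \Aut(X) \to \Aut(Y)$ be an isomorphism of abstract groups. Then:
\begin{enumerate}[leftmargin=*]
\item For some field automorphism $\tau$ of $\kk$, the map $\theta \circ \tau_G$ defines an algebraic action of $G$ on $Y$.
\item For this action, the normalization of $Y$ is $G$-equivariantly isomorphic to $X$.
\item If $X$ is smooth, then $Y$ is normal.
\end{enumerate}
\end{maintheorem}

No assumption is made on the field of definition of $X$. The following consequence is immediate.

\begin{maincorollary}\label{maincor}
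Let $X$ be an affine spherical variety other than a torus, and let $Y$ be an irreducible affine variety with $\Aut(Y) \simeq \Aut(X)$ as abstract groups. If $Y$ is normal or $X$ is smooth, then $X$ and $Y$ are isomorphic as varieties over $\kk$.
\end{maincorollary}

By Theorem~\ref{thm.general} it is even enough that the identity components of the two groups, or two subgroups of finite index, are isomorphic.

Known examples show the limits of Corollary~\ref{maincor}. It fails for tori \cite[Example~6.17]{LRU23}, and it can fail when $X$ is singular and $Y$ is not normal \cite[Proposition~9.1]{RvS21}. It also fails if the dense $B$-orbit is replaced by orbits of codimension one: Danielewski surfaces carry a $\GG_m$-action, and generic ones have abstractly isomorphic automorphism groups \cite[Theorem~3 and Remark~7]{LR22}.

Like \cite{RvS}, we work with the commutative groups formed by the replicas of a $\GG_a$-action. Two further ingredients are needed. In place of uncountability we use a degree estimate, which recognizes unipotent automorphisms from conjugacy relations (Sect.~\ref{sec.unipotent}). In place of smoothness we read off enough of the multiplication of $\kk[X]$ from commutators of replicas to find the spherical roots (Sect.~\ref{sec.roots}); Losev's uniqueness theorem then applies.

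We do not treat positive characteristic. Nor do we extend to countable fields two other results of \cite{RvS}, namely the preservation of \emph{all} unipotent elements and the characterization of tori under a dimension bound.

\section{Preliminary results on replicas and spherical varieties}

\subsection{Replicas}
Let $Z$ be an irreducible affine variety and $\tilde Z$ its normalization. Automorphisms and algebraic group actions lift to $\tilde Z$. We identify $\Aut(Z)$ with the group of $\kk$-algebra automorphisms of $\kk[Z]$ via $gf = f \circ g^{-1}$. It acts on $\Der \kk[Z]$ by $g \cdot \xi = g \xi g^{-1}$, and this action is rational for every algebraic subgroup.

An automorphism is \emph{unipotent} if it equals $\exp \xi$ for a locally nilpotent derivation $\xi$, which is then its logarithm. In particular, an automorphism commutes with $\exp\xi$ if and only if it fixes $\xi$, and $\exp\xi$, $\exp\eta$ commute if and only if $\xi$, $\eta$ do.

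Let $\partial \neq 0$ be locally nilpotent and let $K$ be the fraction field of $\ker \partial$. Then $K$ is the kernel of $\partial$ in $\kk(Z)$, and $K \cdot \kk[Z] = K[s]$ is a polynomial ring with $\partial = d/ds$; see \cite[\S1.4]{Fre17}. We put
\[
\mm_Z(\partial) \coloneqq K \partial \cap \Der \kk[Z] .
\]
The non-zero elements of this space are commuting locally nilpotent derivations with kernel $\ker\partial$. It is stable under every automorphism that preserves the line $\kk\partial$.

\begin{lemma}[{\cite[Proposition~4.1]{RvS}}]\label{lem.cent}
The group $\exp \mm_Z(\partial)$ is its own centralizer in $\Aut(Z)$.
\end{lemma}

\begin{proof}
If $g$ fixes $a\partial$ for all $a \in \ker \partial$, then it is the identity on $K$, and $f = g(s) - s$ lies in $K$. Hence $g = \exp(f\partial)$, and $f \partial = \log g$ preserves $\kk[Z]$.
\end{proof}

\subsection{Weight monoids and spherical roots}
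Let $U$ be the unipotent radical of $B$, let $\mathfrak{u} \subseteq \mathfrak{g}$ be the Lie algebras of $U$ and $G$, let $\XX(T)$ be the character lattice, and let $\Pi$ be the set of simple roots.

An irreducible affine $G$-variety $Z$ has a dense $B$-orbit if and only if it is \emph{multiplicity-free} \cite{VK78}. This means that $\kk[Z] = \bigoplus_{\lambda \in \Lambda^+(Z)} V(\lambda)$ with pairwise non-isomorphic simple modules $V(\lambda)$ of highest weight $\lambda$. The set $\Lambda^+(Z)$ is the \emph{weight monoid}, and $f_\lambda \in V(\lambda)$ denotes a highest weight vector.

A \emph{tail} of $Z$ is an element $\lambda + \mu - \nu$ with $V(\nu) \subseteq V(\lambda)V(\mu)$. It is a non-negative combination of simple roots, and those that occur form its \emph{support}.

\begin{theorem}\label{thm.losev}
Let $Z$ be an affine $G$-spherical variety.
\begin{enumerate}[leftmargin=*]
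\item \textup{\cite[Theorem~1.3]{Kno96}} The cone spanned by the tails is generated by a linearly independent set $\Sigma(Z)$ of primitive elements of $\ZZ\Lambda^+(Z)$, called the \emph{spherical roots}.
\item \textup{\cite[Theorem~1.2]{Los09}} The pair $(\Lambda^+(Z), \Sigma(Z))$ determines $Z$ up to $G$-equivariant isomorphism.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem.fullsupport}
Let $Z$, $Z'$ be affine $G$-spherical varieties with the same weight monoid. Then at most one element of $\Sigma(Z) \cup \Sigma(Z')$ has support $\Pi$.
\end{lemma}

\begin{proof}
We use the list of possible spherical roots; see \cite[Table~1]{Was96} or \cite[\S1.1]{BL11}. It shows that a spherical root is determined by its support up to a positive factor, except for the following types of support (in Bourbaki's numbering).
\[
\begin{array}{ll}
A_3: & \alpha_1+\alpha_2+\alpha_3, \quad \alpha_1+2\alpha_2+\alpha_3 \ \ [\alpha_1,\alpha_3]; \\
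B_3: & \alpha_1+\alpha_2+\alpha_3, \quad \alpha_1+2\alpha_2+3\alpha_3 \ \ [\alpha_1,\alpha_2]; \\
D_4: & 2\alpha_1+2\alpha_2+\alpha_3+\alpha_4 \ \ [\alpha_2,\alpha_3,\alpha_4], \ \text{ and its images under triality}; \\
G_2: & \alpha_1+\alpha_2, \quad 2\alpha_1+\alpha_2 \ \ [\alpha_2].
\end{array}
\]
The list also shows that whenever a root followed by brackets occurs, the bracketed simple roots are orthogonal to the whole weight monoid.

So if there were two distinct roots with support $\Pi$, then all simple roots but one would be orthogonal to both of them. The two roots would be proportional, hence equal.
\end{proof}

\begin{lemma}\label{lem.equivariant}
Let $Z$ be multiplicity-free with a faithful $G$-action. The centralizer of $G$ in $\Aut(Z)$ is a diagonalizable algebraic group of dimension $\rank \ZZ\Lambda^+(\tilde Z) - |\Sigma(\tilde Z)|$.
\end{lemma}

\begin{proof}
An equivariant automorphism of $\tilde Z$ acts on each $V(\lambda)$ by a scalar $c(\lambda)$, so it preserves $\kk[Z]$. Thus we may assume $Z = \tilde Z$. A family of scalars defines an algebra automorphism exactly when it extends to a character of $\ZZ\Lambda^+(Z)$ that is trivial on the tails.
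\end{proof}

\begin{lemma}\label{lem.twist}
Let $X$ be affine and $G$-spherical. Every field automorphism $\tau$ of $\kk$ extends to a ring automorphism $\hat\tau$ of $\kk[X]$ with $\hat\tau g \hat\tau^{-1} = \tau_G(g)$ for all $g \in G$.
\end{lemma}

\begin{proof}
Give the ring $\kk[X]$ the new scalar multiplication $c \star f = \tau(c) f$, and let $g \in G$ act on it by $\tau_G(g)$. This is an algebraic action, because $\tau^{-1} \circ a \circ \tau_G$ is regular for every $a \in \kk[G]$. We obtain a $G$-spherical variety $X'$.

The simple submodules of $\kk[X']$ are the same subsets as those of $\kk[X]$. They have the same highest weights, since $\lambda \circ \tau_G = \tau \circ \lambda$ for $\lambda \in \XX(T)$. Hence $X$ and $X'$ have the same weight monoid and the same tails. Take for $\hat\tau$ the equivariant isomorphism $\kk[X] \to \kk[X']$ given by Theorem~\ref{thm.losev}.
\end{proof}

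\section{A criterion for unipotence}\label{sec.unipotent}

This section provides the substitute for uncountability of $\kk$. Let $Y$ be an irreducible affine variety of dimension $d \geq 1$.

\begin{proposition}\label{prop.unipotent}
Let $u \in \Aut(Y)$. Assume that there are pairwise commuting elements $t_p \in \Aut(Y)$, one for each prime $p$, with $t_p u t_p^{-1} = u^p$. Then $u$ is unipotent.
\end{proposition}

We shall find many powers of a root of $u$ that have small degree, and conclude by linear dependence. This last step is due to Urech \cite{Ure18}; see also \cite{CX20}. The use of Siu's inequality to compare degrees follows \cite{Dan20}. Passing to a cocycle is a standard device in the Zimmer program, see \cite{BFH22}, and Claim~\ref{claim.rank} below is an analogue of the rank bound of Dinh and Sibony \cite{DS04}.

Embed $Y$ in $\AA^r$ by generators $f_1, \dots, f_r$ of $\kk[Y]$. Let $\bar Y$ be the normalization of the projective closure, and let $H$ be the pull-back of the hyperplane at infinity, which is ample.

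Given finitely many $g \in \Aut(Y)$, choose a birational morphism $\pi \colon W \to \bar Y$, with $W$ normal and projective, such that all $g \circ \pi$ are morphisms to $\bar Y$. The divisors $H_g \coloneqq (g \circ \pi)^* H$ are nef and big. The numbers $(H_{g_1} \cdots H_{g_d})$ do not depend on $W$, and they do not change if every $g_i$ is replaced by $g_i h$. We define the positive integer
\[
\deg g \coloneqq (H_g \cdot H_{\id}^{d-1}) .
\]
By Siu's inequality \cite[Theorem~2.2.15]{Laz04}, nef $\QQ$-divisors $D$, $E$ on $W$ with $(D^d) > 0$ satisfy
\begin{equation}\label{eq.siu}
(E \cdot H_{\id}^{d-1}) \leq d \, \frac{(E \cdot D^{d-1})}{(D^d)} \, (D \cdot H_{\id}^{d-1}) .
\end{equation}

\begin{lemma}\label{lem.degree}
The degree has the following properties.
\begin{enumerate}[label=\alph*), leftmargin=*]
\item \label{deg.a} $\deg(gh) \leq d \deg(g) \deg(h)$.
\item \label{deg.b} $f_i \circ g \in H^0(\bar Y, \deg(g) H)$ for all $i$.
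\item \label{deg.c} Given $g_0, \dots, g_d \in \Aut(Y)$ and $w_0, \dots, w_d \in \QQ_{>0}$, there is an index $j$ such that
\[
w_j \deg(g_j h) \leq d^{d+1} \max_{i \neq j} w_i \deg(g_i h) \quad \text{for all } h \in \Aut(Y) .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{deg.a} Apply \eqref{eq.siu} to $E = H_{gh}$ and $D = H_h$.

\ref{deg.b} The polar divisor of $f_i \circ g$ is bounded by the effective divisor $\pi_* H_g$. The latter has degree $\deg g$ with respect to $H$, so its multiplicities are at most $\deg g$. Moreover, $f_i \circ g$ is regular outside $H$.

\ref{deg.c} Put $D_i = w_i H_{g_i h}$. The intersection numbers of the $D_i$ are independent of $h$. Choose $i_1, \dots, i_d$, not necessarily distinct, such that $v = (D_{i_1} \cdots D_{i_d})$ is maximal, and choose $j$ different from all of them. For $D = D_{i_1} + \dots + D_{i_d}$ we have $(D^d) \geq v > 0$ and $(D_j \cdot D^{d-1}) \leq d^{d-1} v$. Now apply \eqref{eq.siu} to $E = D_j$.
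\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.unipotent}]
Fix distinct primes $p_1, \dots, p_d$ with product $N$. Let $M \subseteq \QQ_{>0}$ be the multiplicative group they generate, and let $\Gamma$ be the group of maps $x \mapsto ax+b$ with $a \in M$ and $b \in \ZZ[1/N]$. With $t = t_{p_1} \cdots t_{p_d}$, put $u_{m/N^n} \coloneqq t^{-n} u^m t^n$. The given relations yield a homomorphism $\Gamma \to \Aut(Y)$ that sends $x \mapsto x+b$ to $u_b$ and $x \mapsto p_i x$ to $t_{p_i}$. For $\gamma \in \Gamma$ with image $g$, let $\ell(\gamma) \coloneqq \log(d \deg g) \geq 0$. This function is subadditive by Lemma~\ref{lem.degree}\ref{deg.a}.

The group $\Gamma$ acts on $F = \RR \times \QQ_{p_1} \times \dots \times \QQ_{p_d}$, and $\Omega = [0,1) \times \prod_i \ZZ_{p_i}$ is a fundamental domain for the translations. We identify $\Omega$ with the compact group $F/\ZZ[1/N]$, equipped with its Haar probability measure. Multiplication by $a \in M$ induces an automorphism $\omega \mapsto a * \omega$ of $\Omega$. It preserves the measure. For $a \neq 1$ it is ergodic, because it has no finite orbit except $\{0\}$ on the dual group $\ZZ[1/N]$.

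Let $c(a,\omega) \in \Gamma$ be the unique element with linear part $a$ that sends $\omega$ into $\Omega$. Then
\[
c(aa', \omega) = c(a, a' * \omega) \, c(a', \omega) .
\]
For fixed $a$, the map $c(a, \cdot)$ takes finitely many values. The value $\gamma$ is taken on $\Omega \cap \gamma^{-1}\Omega$, which has measure at most $1/\Ht(a)$. Here $\Ht(a) = \prod_v \max(1, |a|_v)$ is the usual height of the rational number $a$.

By Kingman's subadditive ergodic theorem \cite{Kin68}, the functions $\frac1n \ell(c(a^n, \cdot))$ converge in $L^1$, hence in probability, to a constant $\nu(a) \geq 0$. Integration gives $\nu(aa') \leq \nu(a) + \nu(a')$ and $\nu(a^m) = m \nu(a)$ for $m \geq 0$. Therefore $\nu$ extends to a continuous sublinear function on $M \otimes \RR \simeq \RR^d$, which we write additively.

\begin{claim}\label{claim.rank}
For any $x_0, \dots, x_d \in \RR^d$ there are $i \neq j$ with $\nu(x_i + x_j) = \nu(x_i) + \nu(x_j)$.
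\end{claim}

Indeed, suppose not. By continuity and homogeneity there are $a_0, \dots, a_d \in M$ and $\varepsilon > 0$ with $\nu(a_i a_j) - \nu(a_i) \leq \nu(a_j) - 3\varepsilon$ for all $i \neq j$. Put $g_i = c(a_i^n, \omega)$ and $h_j = c(a_j^n, a_j^{-n} * \omega)$, so that $g_i h_j = c((a_i a_j)^n, a_j^{-n} * \omega)$. As $M$ preserves the measure, for large $n$ we can choose $\omega$ with
\[
|\ell(g_i h_j) - n \nu(a_i a_j)| \leq n \varepsilon \quad \text{for all } i, j .
\]
Apply Lemma~\ref{lem.degree}\ref{deg.c} to the images of the $g_i$, with weights $w_i$ within a factor $2$ of $e^{-n\nu(a_i)}$. For the resulting index $j$, take for $h$ the image of $h_j$. Since $\nu(a_j^2) = 2\nu(a_j)$, we get
\[
n(\nu(a_j) - \varepsilon) \leq n(\nu(a_j) - 2\varepsilon) + \log(4d^{d+1}) .
\]
This is false for large $n$, and Claim~\ref{claim.rank} follows.

\medskip

The function $\nu$ is the support function of a compact convex set $K$ in the dual space, and $0 \in K$ because $\nu \geq 0$. If $x$ and $x'$ expose distinct points of $K$, then $\nu(x+x') < \nu(x) + \nu(x')$. So $K$ has at most $d$ exposed points. By Straszewicz's theorem \cite[Theorem~18.6]{Roc70} it is their convex hull. As it contains $0$, it lies in a linear hyperplane. Hence $\nu$ vanishes on a line of $\RR^d$ through the origin.

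Infinitely many lattice points lie at bounded distance from this line. Thus there is a constant $C$ such that $\nu(a) + \nu(a^{-1}) \leq C$ for infinitely many $a \in M$. Fix such an $a$ with $\Ht(a) > e^{d(C+1)}$.

For large $n$ there is $\omega_0$ with $\ell(c(a^{-n}, \omega_0)) \leq n(\nu(a^{-1}) + \frac12)$, and $\ell(c(a^n, \omega)) \leq n(\nu(a) + \frac12)$ holds on a set of measure at least $\frac12$. For $\omega$ in this set, the products $c(a^n, \omega) c(a^{-n}, \omega_0)$ give at least $\frac12 \Ht(a)^n$ distinct translations $x \mapsto x+b$ with $\deg u_b \leq e^{n(C+1)}$.

By Lemma~\ref{lem.degree}\ref{deg.b}, the corresponding tuples $(f_1 \circ u_b, \dots, f_r \circ u_b)$ lie in a vector space of dimension $O(e^{nd(C+1)})$. For large $n$ they are therefore linearly dependent. If $N^m$ is a common denominator of the $b$'s, this says that a non-zero Laurent polynomial in $u_{1/N^m}$ annihilates $f_1, \dots, f_r$. So $u_{1/N^m}$ acts locally finitely on $\kk[Y]$, and so does its power $u$.

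The semisimple part of $u$ is an algebra automorphism, and $\kk[Y]$ is generated by finitely many of its eigenvectors. Hence the eigenvalues of $u$ generate a finitely generated subgroup of $\kk^*$. This group is divisible, as $u$ is conjugate to $u^p$ for every prime $p$. It is therefore trivial, and $u$ is unipotent.
\end{proof}

\section{Replicas and abstract group isomorphisms}\label{sec.replicas}

In this section we show that suitable spaces $\mm_X(\partial)$, and the root subgroups inside them, are preserved by abstract isomorphisms.

Call a subgroup of $\Aut(Z)$ \emph{full} if it contains all connected algebraic subgroups. Examples are $\Aut(Z)$, its identity component and its subgroups of finite index; for the last, note that a connected algebraic group is generated by divisible subgroups. From now on, $X$ and $Y$ are irreducible affine varieties and
\[
\theta \colon \mathcal{G} \to \mathcal{H}
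\]
is a group isomorphism between full subgroups $\mathcal{G} \subseteq \Aut(X)$ and $\mathcal{H} \subseteq \Aut(Y)$.

If $\xi$ is a locally nilpotent derivation of $\kk[X]$ and $\theta(\exp \xi)$ is unipotent, we define $\Theta(\xi) \coloneqq \log \theta(\exp \xi)$. The partially defined map $\Theta$ is injective, and
\begin{equation}\label{eq.equivariance}
\Theta(g \cdot \xi) = \theta(g) \cdot \Theta(\xi) \quad \text{for } g \in \mathcal{G} .
\end{equation}
If $\Theta$ is defined on two commuting derivations $\xi$, $\eta$, then their images commute and $\Theta(\xi + \eta) = \Theta(\xi) + \Theta(\eta)$.

\begin{lemma}\label{lem.defined}
Let $\xi$ be locally nilpotent and an eigenvector of non-zero weight $\chi$ for a torus $S \subseteq \Aut(X)$. Then $\Theta$ is defined on $\kk\xi$. If moreover $\theta|_S$ is an algebraic action on $Y$, then $\Theta(\xi)$ has weight $\chi$, and $\Theta(c\xi) = c\,\Theta(\xi)$ for all $c \in \kk$.
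\end{lemma}

\begin{proof}
Choose $s_p \in S$ with $\chi(s_p) = p$, and apply Proposition~\ref{prop.unipotent} to $u = \theta(\exp c\xi)$ and $t_p = \theta(s_p)$. This proves the first assertion.

Being additive, $\Theta$ is $\QQ$-linear on $\kk\xi$. So $\theta(s) \cdot \Theta(\xi) = \chi(s) \Theta(\xi)$ for all $s$ in the dense subgroup $\chi^{-1}(\QQ^*)$. If the action is algebraic, this holds for all $s \in S$. Then \eqref{eq.equivariance} gives $\Theta(\chi(s)\xi) = \chi(s)\Theta(\xi)$.
\end{proof}

We call a locally nilpotent derivation $\partial \neq 0$ of $\kk[X]$ \emph{admissible} if some torus in $\Aut(X)$ preserves $\kk\partial$ and fixes no non-zero element of $\mm_X(\partial)$.

\begin{proposition}\label{prop.replicas}
If $\partial$ is admissible, then $\Theta$ is defined on $\mm_X(\partial)$ and gives an additive bijection $\mm_X(\partial) \to \mm_Y(\Theta(\partial))$.
\end{proposition}

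\begin{proof}
Every element of $\mm_X(\partial)$ is a sum of commuting eigenvectors of non-zero weights, so $\Theta$ is defined and additive on this space. Let $\mm'$ be the image and $\partial' = \Theta(\partial)$. The elements of $\mm'$ commute pairwise, and $\exp \mm'$ is its own centralizer in $\mathcal{H}$ by Lemma~\ref{lem.cent}. It therefore suffices to prove $\mm' \subseteq \mm_Y(\partial')$.

The centralizer of $\exp \partial$ preserves $\mm_X(\partial)$, so the centralizer of $\exp \partial'$ in $\mathcal{H}$ preserves $\mm'$. Let $\eta \in \mm'$ and $a \in \ker \partial'$. Then $\eta(a) \in \ker\partial'$, and
\[
\exp(a\partial') \cdot \eta = \eta - \eta(a) \partial'
\]
lies in $\mm'$. It thus commutes with $\eta$, which means that $\eta^2(a) = 0$. Applied to $a^2$, this gives $2\eta(a)^2 = 0$. Hence $\eta$ vanishes on $\ker \partial'$, so $\eta = f \partial'$ with $f \in \kk(Y)$. Finally $\partial'(f) = 0$, since $\eta$ commutes with $\partial'$.
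\end{proof}

In the next proof, the idea of describing a root subgroup by equations with rational coefficients is taken from \cite[Lemma~4.5]{RvS}.

\begin{proposition}\label{prop.lines}
Let $\partial$ be admissible, and let $B \subseteq \Aut(X)$ be a connected algebraic subgroup that preserves $\kk\partial$ and has a dense orbit. Let $\xi \in \mm_X(\partial)$ be a $B$-eigenvector of weight $\chi \neq 0$. Then there is a field automorphism $\tau_\xi$ of $\kk$ with
\[
\Theta(c\xi) = \tau_\xi(c) \, \Theta(\xi) \quad \text{for all } c \in \kk .
\]
In particular, $B$ acts via $\theta$ on $\Theta(\xi)$ by the character $\tau_\xi \circ \chi$.
\end{proposition}

\begin{proof}
As $B$ has a dense orbit, $\kk\xi$ is the whole $\chi$-eigenspace in $\mm_X(\partial)$. Since $\chi^{-1}(\QQ^*)$ is dense in $B$ and $\Theta$ is $\QQ$-linear, Proposition~\ref{prop.replicas} yields
\[
E \coloneqq \Theta(\kk\xi) = \{ \eta \in \mm_Y(\Theta(\partial)) \mid \theta(b) \cdot \eta = \chi(b) \eta \text{ for all } b \in \chi^{-1}(\QQ^*) \} .
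\]
Thus $E$ is a $\kk$-vector space. The group $\theta(B)$ acts on it linearly, through a commutative quotient, and transitively on $E \setminus \{0\}$.

We show that $\dim E < \infty$. The order of a derivation $\eta \neq 0$ at a smooth point $y$ is the largest $n$ with $\eta(\kk[Y]) \subseteq I_y^n$, where $I_y$ is the maximal ideal. It is bounded independently of $y$, since this holds for the multiplicity of any non-zero function $\eta(f)$ on the smooth locus. By transitivity, one bound serves for all of $E \setminus \{0\}$. On the other hand, having order at least $n$ at a fixed point imposes finitely many linear conditions, as it can be tested on generators of $\kk[Y]$. So $E$ is finite-dimensional.

Now $\theta(B)$ has an eigenvector in $E$, and transitivity forces $\dim E = 1$. The displayed formula in the statement therefore defines an additive bijection $\tau_\xi$ of $\kk$. It is multiplicative because $\Theta(\chi(b) c \xi) = \theta(b) \cdot (\tau_\xi(c) \Theta(\xi)) = \tau_\xi(c) \tau_\xi(\chi(b)) \Theta(\xi)$.
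\end{proof}

The following lemma will let us compare the various $\tau_\xi$.

\begin{lemma}\label{lem.characters}
In the additively written group of abstract homomorphisms $T \to \kk^*$, the subgroups $\tau \circ \XX(T)$, for $\tau$ a field automorphism of $\kk$, form a direct sum. If $w$, $w + \omega$ and $w + 2\omega$ are non-zero and each lies in one of the summands, then $\omega$ lies in the same summand as $w$.
\end{lemma}

\begin{proof}
For the first assertion we may restrict to one-parameter subgroups. So suppose $\prod_i \tau_i(x)^{n_i} = 1$ for all $x \in \kk^*$, with distinct $\tau_i$. As $\kk$ is not a finite union of proper $\QQ$-subspaces, some $x$ has pairwise distinct images $\tau_i(x)$. The rational function $\prod_i (\tau_i(x) + q)^{n_i}$ of $q$ equals $1$ for almost all $q \in \QQ$. Hence all $n_i$ vanish.

The second assertion follows from $w + (w + 2\omega) = 2(w + \omega)$, as the summands are torsion-free.
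\end{proof}

\section{Recovering the action and the weight monoid}

For the rest of the paper, $X$ is $G$-spherical and not a torus. In this section we transfer the $G$-action to $Y$ and compute the weight monoid of $\tilde Y$. We begin by fixing locally nilpotent $B$-eigenvectors $\partial_1, \dots, \partial_s \in \Der\kk[X]$, with $s \geq 1$, of weights $\epsilon_1, \dots, \epsilon_s$.

If $G \neq T$, let $G_1, \dots, G_s$ be the simple factors of $[G,G]$, and let $\partial_i$ be a highest root vector of $G_i$ that is defined over $\QQ$.

If $G = T$, write $\Lambda^+(X) = \{ m \in \XX(T) \mid \sprod{m}{v_i} \geq 0 \text{ for all } i \}$, where $v_1, \dots, v_s$ are the primitive generators of the extremal rays of the dual cone. Choose a Demazure root $\epsilon_i$, so that $\sprod{\epsilon_i}{v_i} = -1$ and $\sprod{\epsilon_i}{v_j} \geq 0$ for $j \neq i$. On monomials put $\partial_i(f_m) = \sprod{m}{v_i} f_{m + \epsilon_i}$; see \cite[\S2]{Lie10}.

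\begin{lemma}\label{lem.admissible}
Every non-zero nilpotent element of $[\mathfrak{g}, \mathfrak{g}]$ is admissible. Moreover, $T$ fixes no non-zero element of $\mm_X(\partial_i)$. If $G = T$, then every weight $\chi$ of $\mm_X(\partial_i)$ satisfies $\sprod{\chi}{v_i} = -1$.
\end{lemma}

\begin{proof}
By the Jacobson--Morozov theorem, a nilpotent $e \neq 0$ is the image of the standard nilpotent element under a homomorphism $\SL_2 \to G$. Suppose that the diagonal torus fixes a non-zero $\xi \in \mm_X(e)$. As $[e, \xi] = 0$, the vector $\xi$ is $\SL_2$-invariant. So $\ker e = \ker \xi$ is an $\SL_2$-submodule of $\kk[X]$. It is annihilated by $e$ and hence trivial. But it contains all highest weight vectors, so $\SL_2$ acts trivially on $X$, a contradiction. For $e = \partial_i$ we may take the diagonal torus to map into $T$.

If $G = T$, a weight vector in $\mm_X(\partial_i)$ is a multiple of $f_m \partial_i$ for a Laurent monomial $f_m$ with $\sprod{m}{v_i} = 0$. This gives the remaining assertions.
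\end{proof}

Let $D_i \subseteq \XX(T) \setminus \{0\}$ be the set of weights of the $B$-eigenvectors in $\mm_X(\partial_i)$, and put $\partial_i' \coloneqq \Theta(\partial_i)$.

\begin{proposition}\label{prop.action}
There is a field automorphism $\tau$ of $\kk$ such that $\theta \circ \tau_G$ is an algebraic action of $G$ on $Y$. For this action $Y$ is multiplicity-free.
\end{proposition}

\begin{proof}
The space $\mm_X(\partial_i)^U$ is a direct sum of lines, one for each $\chi \in D_i$. By Propositions~\ref{prop.replicas} and~\ref{prop.lines}, the space $\mm_Y(\partial_i')^{\theta(U)}$ is a direct sum of lines on which $T$ acts, via $\theta$, by characters $\tau_{i,\chi} \circ \chi$. Here the $\tau_{i,\chi}$ are field automorphisms. These characters are pairwise distinct by Lemma~\ref{lem.characters}.

Let $A_i \coloneqq (\ker \partial_i')^{\theta(U)}$. Then $A_i \partial_i'$ is a $T$-stable subspace of this direct sum. Hence $A_i$ is a direct sum of eigenlines with pairwise distinct characters. Let $a \in A_i$ be an eigenvector with character $\omega$. Multiplying any of the above lines by $a$ and by $a^2$ and using Lemma~\ref{lem.characters}, we obtain
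\begin{equation}\label{eq.omega}
\omega \in \tau_{i,\chi} \circ \XX(T) \quad \text{for all } \chi \in D_i .
\end{equation}
Put $\tau_i \coloneqq \tau_{i, \epsilon_i}$. We distinguish two cases.

\textbf{$G$ is not a torus.} All $A_i$ are equal to $A \coloneqq \kk[Y]^{\theta(U)}$. The homomorphism $\rho_i = \theta \circ (\tau_i^{-1})_G$ sends $\exp(c\partial_i)$ to $\exp(c\partial_i')$. So it is algebraic on this root subgroup and on all its conjugates. The group $G_i$ is a product of finitely many such conjugates \cite[\S7.5]{Hum75}. Therefore $\rho_i(G_i)$ acts locally finitely on $\kk[Y]$. For a finite-dimensional stable subspace $V$, the graph of $G_i \to \GL(V)$ is a constructible, hence closed, subgroup. In characteristic zero it projects isomorphically onto $G_i$. Thus $\rho_i$ is algebraic on $G_i$.

Together the $\rho_i$ give a non-trivial algebraic action of $G_1 \times \dots \times G_s$, in which a maximal unipotent subgroup has image $\theta(U)$. So $A \neq \kk$, and the translates of $A$ span $\kk[Y]$. In particular some character $\omega \neq 0$ occurs in $A$, and \eqref{eq.omega} shows that $\tau_1 = \dots = \tau_s$.

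Let $\tau = \tau_1^{-1}$ and let $G$ act via $\theta \circ \tau_G$. By \eqref{eq.omega}, the torus $T$ acts on the eigenlines of $A$ by pairwise distinct algebraic characters. The connected center of $G$ acts on the translates of such a line by the restriction of its character. Hence $\kk[Y]$ is a rational $G$-module, and it is multiplicity-free.

\textbf{$G$ is a torus.} Let $\tau = \tau_1^{-1}$ and let $T$ act via $\theta \circ \tau_G$. By \eqref{eq.omega}, every character $m$ of $A_1$ is algebraic. If $m \neq 0$, then $\epsilon_1 + m$ occurs in $\mm_Y(\partial_1')$, so it lies in $D_1$ by Lemma~\ref{lem.characters}. In all cases $\sprod{m}{v_1} = 0$.

The $T$-stable subspaces $F_n = \ker (\partial_1')^{n+1}$ exhaust $\kk[Y]$. The map $(\partial_1')^n$ embeds $F_n / F_{n-1}$ into $A_1$ and shifts characters by $n\epsilon_1$. So $F_n/F_{n-1}$ is a direct sum of eigenlines with distinct algebraic characters $m$ satisfying $\sprod{m}{v_1} = n$.

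Choose $t_0 \in T$ on which distinct algebraic characters take distinct values, for example with distinct primes as coordinates. For $m$ as above, $t_0 - m(t_0)$ is bijective on $F_{n-1}$. Hence an eigenvector of character $m$ in $F_n/F_{n-1}$ has a unique lift annihilated by $t_0 - m(t_0)$. By uniqueness, this lift is a $T$-eigenvector. It follows that $\kk[Y]$ is a direct sum of eigenlines with distinct algebraic characters.
\end{proof}

Let $\hat\tau$ be as in Lemma~\ref{lem.twist}. Conjugation by $\hat\tau$ is an automorphism of $\Aut(X)$ that permutes the connected algebraic subgroups. We replace $\mathcal{G}$ by the full subgroup $\hat\tau^{-1} \mathcal{G} \hat\tau$, and $\theta$ by $g \mapsto \theta(\hat\tau g \hat\tau^{-1})$. Then $\theta|_G$ itself is the action of Proposition~\ref{prop.action}. In this situation we say that $\theta$ is \emph{normalized}. Note that $\tilde Y$ is $G$-spherical.

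That the weights of $B$-root subgroups determine the weight monoid was shown in \cite{RvS21}. We give a direct argument that allows $Y$ to be non-normal.

\begin{proposition}\label{prop.monoid}
If $\theta$ is normalized, then $\Lambda^+(\tilde Y) = \Lambda^+(X)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.defined} and Proposition~\ref{prop.replicas}, the map $\Theta \colon \mm_X(\partial_i) \to \mm_Y(\partial_i')$ is an isomorphism of $B$-modules. Let $\lambda$ be the weight of a $B$-eigenvector in $\ker\partial_i$ or in $\ker\partial_i'$. Then $\epsilon_i + j\lambda \in D_i$ for all $j \geq 0$.

Let $(Z, \partial)$ be either $(X, \partial_i)$ or $(Y, \partial_i')$. As $Z$ has a dense $B$-orbit, it follows that there is a $B$-eigenvector $f \in \kk(Z)$ of weight $\lambda$ with $f^j \partial \in \Der\kk[Z]$ for all $j$. If $h \in \kk[Z]$ and $\partial(h) \neq 0$, then $f^j \partial(h) \in \kk[Z]$ for all $j$. So $f$ is integral over $\kk[Z]$. We have shown that
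\begin{equation}\label{eq.both}
\lambda \in \Lambda^+(X) \cap \Lambda^+(\tilde Y) .
\end{equation}

We claim that $\Lambda^+(Y) \subseteq \Lambda^+(X) \subseteq \Lambda^+(\tilde Y)$. If $G \neq T$, this follows from \eqref{eq.both}, because the two kernels contain all $B$-eigenvectors.

Let $G = T$ and $m \in \Lambda^+(Y)$. For some $n \geq 0$, the weight $m + n\epsilon_i$ occurs in $\ker \partial_i'$. It is then orthogonal to $v_i$ by Lemma~\ref{lem.admissible}, so $\sprod{m}{v_i} = n \geq 0$. This proves the first inclusion. By \eqref{eq.both}, the monoid $\Lambda^+(\tilde Y)$ contains the lattice points of every facet of the cone spanned by $\Lambda^+(X)$. It also contains an element of $\Lambda^+(Y)$ off the first facet, as $\partial_1' \neq 0$. These points span the cone; the last one is needed only when the cone is a half-space. As $\tilde Y$ is $T$-toric, the second inclusion follows.

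Finally, the conductor of $\kk[Y] \subseteq \kk[\tilde Y]$ is a non-zero $G$-stable ideal, so it contains a $B$-eigenvector of some weight $\kappa$. For $\lambda \in \Lambda^+(\tilde Y)$ we get $\kappa + j\lambda \in \Lambda^+(Y) \subseteq \Lambda^+(X)$ for all $j \geq 0$. Since $X$ is normal, the integrality argument above gives $\lambda \in \Lambda^+(X)$.
\end{proof}

\section{Recovering the spherical roots}\label{sec.roots}

Here we prove that $X$ and $\tilde Y$ have the same spherical roots. We assume that $G \neq T$ and that $\theta$ is normalized, and we write $\Lambda^+$ for the common weight monoid. For a root $\alpha$, let $e_\alpha \in \mathfrak{g}$ be a root vector.

Elements of $\mathfrak{g}$ act as derivations on both $\kk[X]$ and $\kk[Y]$. For a nilpotent $e \neq 0$ in $[\mathfrak{g},\mathfrak{g}]$ we have $\Theta(e) = e$. By Lemmas~\ref{lem.defined} and~\ref{lem.admissible} and Proposition~\ref{prop.replicas}, the map $\Theta \colon \mm_X(e) \to \mm_Y(e)$ is a $\kk$-linear bijection. We may therefore define an injective linear map
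\[
\varphi_e \colon \kk[X]^e \to \kk(Y) \quad \text{by} \quad \Theta(fe) = \varphi_e(f) \, e ,
\]
where $\kk[X]^e$ is the kernel of $e$. For $c \in \kk^*$ and $g \in G$ it satisfies
\begin{equation}\label{eq.phi}
\varphi_{ce} = \varphi_e \quad \text{and} \quad \varphi_{g \cdot e}(gf) = g \, \varphi_e(f) .
\end{equation}
We call $e, e' \in \mathfrak{g}$ \emph{independent} if they are linearly independent over $\kk(Y)$ as derivations of $\kk(Y)$.

\begin{lemma}\label{lem.independent}
\begin{enumerate}[label=\alph*), leftmargin=*]
\item \label{ind.a} If $e$, $e'$ are nilpotent, commute and are independent, then $\varphi_e = \varphi_{e'}$ on $\kk[X]^e \cap \kk[X]^{e'}$.
\item \label{ind.b} If $\alpha$ is a simple root not orthogonal to $\Lambda^+$ and $\gamma \neq \alpha$ is a positive root, then $e_\alpha$ and $e_\gamma$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ind.a} For $f$ in the intersection, $fe$ and $fe'$ commute. Additivity of $\Theta$ gives $\varphi_{e+e'}(f)(e+e') = \varphi_e(f) e + \varphi_{e'}(f) e'$. Now compare coefficients.

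\ref{ind.b} Take a highest weight vector $f \in \kk[\tilde Y]$ whose weight is not orthogonal to $\alpha$. Then $e_{-\alpha} f$ is not annihilated by $e_\alpha$. It is annihilated by the non-zero derivation $e_\gamma$, since $[e_\gamma, e_{-\alpha}] \in \mathfrak{u}$.
\end{proof}

\begin{proposition}\label{prop.tails}
Let $\sigma \in \Sigma(X) \cup \Sigma(\tilde Y)$ have support $I \neq \Pi$. Then $X$ and $\tilde Y$ have the same tails with support contained in $I$.
\end{proposition}

\begin{proof}
Let $P \supseteq B$ be the parabolic subgroup whose Levi subgroup $L \supseteq T$ has simple roots $I$, and let $\mathfrak{n}$ be the Lie algebra of its unipotent radical. Consider the algebras
\[
R \coloneqq \kk[X]^{\mathfrak{n}} = \bigoplus_{\lambda \in \Lambda^+} W_\lambda
\quad \text{and} \quad
R' \coloneqq \kk[\tilde Y]^{\mathfrak{n}} = \bigoplus_{\lambda \in \Lambda^+} W'_\lambda ,
\]
where $W_\lambda$ and $W_\lambda'$ are simple $L$-modules of highest weight $\lambda$. We will construct an $L$-equivariant algebra isomorphism $R \to R'$. Since $\sigma \neq 0$ lies in the span of $I$, some $\delta \in I$ is not orthogonal to $\sigma$, and hence not to $\Lambda^+$.

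\begin{claim}\label{claim.equivariant}
Some simple factor of $G$ has a highest root $\gamma$ such that $e_\gamma \in \mathfrak{n}$ and $\varphi \coloneqq \varphi_{e_\gamma}|_R$ is $P$-equivariant.
\end{claim}

Indeed, by \eqref{eq.phi} it is enough to arrange that $\varphi_{g \cdot e_\gamma} = \varphi_{e_\gamma}$ on $R$ for all $g \in P$. If $I$ is a union of components of the Dynkin diagram, let $\gamma$ be the highest root of another component. Then $P$ preserves the line $\kk e_\gamma$, and we are done.

Otherwise some $\beta \in \Pi \setminus I$ is adjacent to $I$. Then $\sprod{\sigma}{\beta^\vee} < 0$, so $\beta$ is not orthogonal to $\Lambda^+$. Let $\gamma$ be the highest root of the component of $\beta$. As $\gamma \neq \beta$, the elements $e_\beta, e_\gamma \in \mathfrak{n}$ are independent. Both $e_\gamma$ and $g \cdot e_\gamma$ lie in the center of $\mathfrak{n}$. If they are independent, we apply Lemma~\ref{lem.independent}\ref{ind.a} to them. If not, each of them is independent of $e_\beta$, and we apply it twice. This proves Claim~\ref{claim.equivariant}.

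\medskip

In particular $\varphi(f_\lambda) \in \kk(Y)$ is a $B$-eigenvector of weight $\lambda$, so it is a highest weight vector of $W_\lambda'$. Thus $\varphi \colon R \to R'$ is an isomorphism of $P$-modules. Consider the symmetric $P$-equivariant bilinear map
\[
\Delta \colon R \times R \to R' , \quad \Delta(f,g) = \varphi(fg) - \varphi(f)\varphi(g) .
\]

\begin{claim}\label{claim.commutator}
We have $\Delta(h, ef) = 0$ for all $h \in \kk[X]^U$, $e \in \mathfrak{u}$ and $f \in R$.
\end{claim}

Indeed, the elements of $\mathfrak{u}$ that are not independent of $e_\gamma$ form a subspace, which does not contain $e_\delta$. By linearity we may thus assume that $e$ and $e_\gamma$ are independent. They commute, so $\Theta(he) = \varphi(h) e$ by Lemma~\ref{lem.independent}\ref{ind.a}. The derivations $he$ and $\varphi(h)e$ commute with $e_\gamma$. Applying \eqref{eq.equivariance} to $g = \exp(nhe)$ and $\xi = f e_\gamma$, we get
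\[
\varphi\bigl(\exp(nhe) f\bigr) = \exp\bigl(n \varphi(h) e\bigr) \varphi(f) \quad \text{for all } n \in \ZZ .
\]
Both sides are polynomial in $n$. The linear terms give $\varphi(h \cdot ef) = \varphi(h) \cdot e\varphi(f) = \varphi(h) \varphi(ef)$, as claimed.

\begin{claim}\label{claim.dimension}
If $\dim W_\lambda \neq \dim W_\mu$, then $\Delta$ vanishes on $W_\lambda \times W_\mu$.
\end{claim}

Indeed, assume that it does not vanish. Let $w$ be the longest element of the Weyl group of $L$. We have $W_\mu = \mathfrak{u} W_\mu \oplus \kk g_0$, where $g_0$ has weight $w\mu$. The $L$-module $W_\lambda \otimes W_\mu$ is generated by $f_\lambda \otimes W_\mu$. By Claim~\ref{claim.commutator}, the vector $\Delta(f_\lambda, g_0)$ is therefore non-zero and annihilated by $\mathfrak{u}$. Hence $\lambda + w\mu$ is dominant. By symmetry, so is $\mu + w\lambda = w(\lambda + w\mu)$. It follows that $\lambda + w\mu$ is orthogonal to $I$. So $W_\lambda$ and $W_\mu$ are dual as $[L,L]$-modules and have the same dimension.

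\begin{claim}\label{claim.multiplicative}
The map $\varphi$ is multiplicative.
\end{claim}

Indeed, let $f \in W_\lambda$ and $g \in W_\mu$. As $\delta$ is not orthogonal to $\Lambda^+$, there is $\kappa \in \Lambda^+$ with $\dim W_\kappa > \dim W_\lambda \dim W_\mu$. Let $h = f_\kappa$. The module $W_\lambda$ and all simple summands of $W_\lambda W_\mu$ have smaller dimension than $W_\kappa$. So Claim~\ref{claim.dimension} gives $\varphi(hf) = \varphi(h)\varphi(f)$ and $\varphi(hfg) = \varphi(h)\varphi(fg)$.

If $W_\nu$ is a summand of $W_\kappa W_\lambda$, then $W_\kappa$ embeds into $W_\nu \otimes W_\lambda^*$, whence $\dim W_\nu > \dim W_\mu$. So we also have $\varphi(hfg) = \varphi(hf)\varphi(g)$. Cancelling $\varphi(h) \neq 0$ proves Claim~\ref{claim.multiplicative}.

\medskip

Now let $\lambda + \mu - \nu$ be a non-negative combination of $I$. Then $V(\nu) \subseteq V(\lambda)V(\mu)$ in $\kk[X]$ if and only if $W_\nu \subseteq W_\lambda W_\mu$. For the non-trivial direction, write $f_\nu$ as a sum of products of weight vectors of $V(\lambda)$ and $V(\mu)$ whose weights add up to $\nu$. These weights differ from $\lambda$ and $\mu$, respectively, by combinations of $I$. Hence the factors are annihilated by $\mathfrak{n}$. The same equivalence holds for $\tilde Y$, and the isomorphism $\varphi$ finishes the proof.
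\end{proof}

\begin{proposition}\label{prop.roots}
We have $\Sigma(X) = \Sigma(\tilde Y)$.
\end{proposition}

\begin{proof}
For $I \subseteq \Pi$, the tails supported in $I$ span a face of the cone of all tails. The extremal rays of this face are those of the spherical roots supported in $I$. By Proposition~\ref{prop.tails}, the sets $\Sigma(X)$ and $\Sigma(\tilde Y)$ therefore have the same elements with support different from $\Pi$.

The centralizers of $G$ in $\mathcal{G}$ and in $\mathcal{H}$ are isomorphic. As $\mathcal{G}$ and $\mathcal{H}$ are full, these centralizers contain the identity components of the groups in Lemma~\ref{lem.equivariant}. Counting elements of order $p$ for a large prime $p$ shows that the two dimensions agree. Hence $|\Sigma(X)| = |\Sigma(\tilde Y)|$. So both sets contain the same number of roots with support $\Pi$, and Lemma~\ref{lem.fullsupport} concludes the proof.
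\end{proof}

\section{Characterizing affine spherical varieties}

We now prove Theorem~\ref{mainthm} in a more general form.

\begin{theorem}\label{thm.general}
Let $X$ be an affine $G$-spherical variety that is not isomorphic to a torus, and let $Y$ be an irreducible affine variety. Let $\theta$ be a group isomorphism from a full subgroup of $\Aut(X)$ onto a full subgroup of $\Aut(Y)$. Then statements \textup{(1)--(3)} of Theorem~\ref{mainthm} hold.
\end{theorem}

\begin{proof}
Statement (1) is contained in Proposition~\ref{prop.action}. For (2) we may assume that $\theta$ is normalized. Then $X$ and $\tilde Y$ have the same weight monoid by Proposition~\ref{prop.monoid}. They have the same spherical roots by Proposition~\ref{prop.roots}; if $G = T$, there are none. So (2) follows from Theorem~\ref{thm.losev}.

For (3), let $X$ be smooth. As $\kk[X]^G = \kk$, Luna's slice theorem \cite{Lun73} shows that $X$ is a homogeneous vector bundle $G \times^H V$ over an affine orbit $G/H$. Scalar multiplication in the fibres commutes with $G$. Since (3) does not refer to $G$, we may enlarge $G$ so that it contains these scalar multiplications. We normalize $\theta$ for this group and identify $\tilde Y$ with $X$ by (2).

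Let $\mathfrak{a}$ be the space of derivations of $\kk[X]$ that lower the degree along the fibres by one. It is the space of sections of the bundle. Its elements are commuting locally nilpotent derivations, and $\exp \mathfrak{a}$ is the group of fibrewise translations.

By Lemma~\ref{lem.defined}, the map $\Theta$ is defined and $\kk$-linear on $\mathfrak{a}$. Its values are locally nilpotent derivations of $\kk[Y]$ of the same weight for the scalar multiplications, so their extensions to $\kk[\tilde Y] = \kk[X]$ lie in $\mathfrak{a}$. We obtain an injective $G$-endomorphism of $\mathfrak{a}$. By Frobenius reciprocity, every simple $G$-module has finite multiplicity in $\mathfrak{a}$. So this endomorphism is surjective.

Thus every fibrewise translation preserves $\kk[Y]$. As $G/H$ is affine, these translations and $G$ generate a group that is transitive on $\tilde Y$. Hence $\Aut(Y)$ is transitive on $Y$, and $Y$ is smooth.
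\end{proof}

\end{document}
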